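\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness from diagonal Green's functions in two dimensions]
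{Borg--Marchenko-type Uniqueness Results for Two-Dimensional Schr\"odinger
Operators in Terms of Diagonal Green's Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Borg--Marchenko-type uniqueness theorems for two-dimensional
Schr\"odinger operators from the diagonal of the Green's function. The data, like
the potential, depend on two variables.

On the half-plane, the diagonal on an arbitrarily short boundary segment
determines every nonzero nonnegative potential, every absorbing potential, and
every nonzero real potential at all but countably many coupling constants. The
potentials are only assumed bounded and compactly supported, and uniqueness holds
among all complex potentials of this kind. Analogous results hold for
matrix-valued potentials if one off-diagonal derivative is added to the data.

On a bounded domain, the diagonal near one boundary point at a single energy
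determines every $C^{2+\alpha}$ potential that is known and smooth near that
point.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The model for the results of this paper is a theorem of Borg \cite{Bo52} and
Marchenko \cite{Ma50}. Let $V_j\in L^\infty((0,\infty))$ be real-valued, and let
$G_j(z;x,y)$ be the Green's function of $-d^2/dx^2+V_j$ with a Neumann condition
at $0$, $j=1,2$. Then $G_j(z;0,0)$ is the Weyl--Titchmarsh function, and one has:

\begin{theorem}\label{t1.1}
If $G_1(z;0,0)=G_2(z;0,0)$ for all $z\in\C\backslash\R$, then $V_1=V_2$ a.e.
\end{theorem}

A local version was found by Simon \cite{Si99} (see also \cite{GS00}). Gesztesy,
Kiselev, and Makarov \cite{GKM02} treated matrix-valued operators on the line.
Clark, Gesztesy, and Zinchenko \cite{CGZ07} proved the corresponding theorems for
CMV operators with matrix-valued Verblunsky coefficients, using a diagonal Green's
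matrix $g$ and a neighboring off-diagonal one $h$. In all these results the data
sit on or next to the diagonal, and they depend on as many variables as the
unknown coefficients.

This balance is lost in dimension $d\geq2$. The Weyl--Titchmarsh function becomes
an operator whose kernel is $G(z;x,y)$, with $x$ and $y$ on the boundary.
Uniqueness from data of this kind goes back to Berezanskii \cite{Be58}; see also
\cite{NSU88} and, for a half-space, \cite{LCU98}. But the kernel depends on $2d-1$
variables, and the potential on $d$. Setting $x=y$ restores the balance. One then
has a backscattering problem: each echo is recorded only where it was emitted.

Much less is known about such problems. In a bounded domain, Ramm \cite{Ra01}
recovered the potential from the boundary diagonal of the spectral function,
assuming that all eigenvalues are simple. Multiplicities also obstruct the recent
work of Liu \cite{Li26}. For backscattering in the whole space there are generic
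local results \cite{ER91}, \cite{St92}, and uniqueness is known when the
difference of the two potentials has one sign \cite{St90} or is angularly
controlled \cite{RU14}, \cite{RU15}. Hu, Zhang, Zheng, and Zou \cite{HZZZ26}
recently determined the convex support of a potential that has one sign near the
boundary of its support.

We consider $H=-\Delta+V$ in $L^2(\R^2_+)^m$, $\R^2_+=\{x_2>0\}$, with a Neumann
boundary condition. Here $V$ is a bounded, compactly supported $m\times m$ matrix
function with complex entries; its support may touch the boundary. Let $G$ be the
Green's matrix of $H$, let $G_0$ be the one for $V=0$, and put $\Gamma=G-G_0$. For
boundary points $x$ outside the support of $V$ define
\begin{equation}\label{1.1}
g(z,x)=\Gamma(z;x,x),\qquad h(z,x)=\partial_{y_1}\Gamma(z;x,y)\big|_{y=x}.
\end{equation}
Given two such potentials $V_1$, $V_2$, let $\Sigma$ be any nonempty open interval
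contained in a boundary half-line that misses both supports. (If the supports lie
in the open half-plane, every boundary interval qualifies.) Let $\cS$ be any subset
of the common resolvent set of $H_1$ and $H_2$ having a limit point in that set.

\begin{theorem}\label{t1.2}
Let $m=1$, and let $V_1$, $V_2$ be bounded, compactly supported, and
complex-valued. Suppose $V_1$ satisfies one of the following conditions:
\begin{enumerate}[$(i)$]
\item $V_1\geq0$ and $V_1\not\equiv0$.
\item $\Im V_1\leq0$ and $\Im V_1\not\equiv0$.
\item $V_1=\kappa W$, where $W\not\equiv0$ is real-valued and $\kappa\in\R$ lies
outside a countable set depending only on $W$.
\end{enumerate}
If $g_1=g_2$ on $\cS\times\Sigma$, then $V_1=V_2$ a.e.
\end{theorem}

Nothing is assumed about $V_2$ or about $V_1-V_2$, and there is no condition on
size, smoothness, symmetry, or the shape of the supports. In case $(ii)$ the real
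part of $V_1$ is arbitrary, and any amount of absorption suffices. We know of no
published global uniqueness theorem of this generality for backscattering data.

Theorem \ref{t1.2} is a consequence of a result for matrix-valued potentials. We
identify $x=(x_1,x_2)$ with $x_1+ix_2$, and write $\cP_n$ for the space of
polynomials $\sum_{\ell=0}^n\Re(x^\ell)c_\ell$, $c_\ell\in\C^m$.

\begin{definition}\label{d1.3}
$V$ is \emph{nondegenerate} if, for every $n\in\N_0$ and $p\in\cP_n$, the problem
\begin{equation}\label{1.2}
-\Delta u+Vu=0\ \text{ in }\R^2_+,\qquad \partial_{x_2}u|_{x_2=0}=0,\qquad
u(x)\underset{|x|\to\infty}{=}p(x)+O(|x|^{-n-1})
\end{equation}
has no solution $u\neq0$ in $H^2_{\rm loc}\big(\ol{\R^2_+}\big)^m$.
\end{definition}

\begin{theorem}\label{t1.4}
Let $m\in\N$, let $V_1$, $V_2$ be bounded, compactly supported $m\times m$ matrix
functions, and let $V_1$ be nondegenerate. If $g_1=g_2$ and $h_1=h_2$ on
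$\cS\times\Sigma$, then $V_1=V_2$ a.e.
\end{theorem}

Theorem \ref{t3.2} shows that the matrix analogs of conditions $(i)$--$(iii)$
imply nondegeneracy.

The diagonal Green's function in two dimensions is a function of $(z,x_1,x_2)$.
The theorems above fix $x_2$. Our last result fixes $z$ instead, and it needs no
sign or nondegeneracy condition.

\begin{theorem}\label{t1.5}
Let $\Omega\subset\R^2$ be a bounded domain with $C^\infty$ boundary and let
$x_0\in\partial\Omega$. Let $V_1,V_2\in C^{2+\alpha}(\ol\Omega)$, $\alpha>0$, be
complex-valued, and assume that they coincide and are $C^\infty$ in a neighborhood
of $x_0$ in $\ol\Omega$. Fix one $z_0\in\C$ that is not a Dirichlet eigenvalue of
$-\Delta+V_1$ or of $-\Delta+V_2$, and let $K$ be the difference of the two
Dirichlet Green's functions at $z_0$. Suppose that
\begin{equation}\label{1.3}
K(x,x)\underset{x\to x_0}{=}O(|x-x_0|^N)\ \text{ for all }N\in\N
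\end{equation}
along each of infinitely many nontangential rays. Then $V_1=V_2$ in $\Omega$. In
particular, this is so if $K(x,x)=0$ near $x_0$.
\end{theorem}

For $V=0$, Liu \cite{Li26} used real analyticity to determine an unknown domain
from diagonal data at one energy. No analyticity is available in Theorem
\ref{t1.5}. We show that the diagonal determines the local Dirichlet-to-Neumann
map, and then apply a theorem of Imanuvilov, Uhlmann, and Yamamoto \cite{IUY10}.

Both proofs rest on one observation: at the boundary of a planar domain there is
just one harmonic polynomial of each degree satisfying the boundary condition. For
Theorem \ref{t1.4}, we continue the data around the logarithmic branch point at
$z=0$. This produces the resolvent of an auxiliary compact operator $A(k)$,
$k^2=z$. As $k\to0$, the spectrum of $A(k)$ splits into groups of exactly $m$
eigenvalues of size $k^{2n}$, governed by a sequence of orthogonal matrix
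polynomials. Each group is small enough for $g$ and $h$ to determine its
eigenvectors.

Several ingredients have predecessors. Relations between the logarithmic sheets
are classical in even-dimensional scattering; see \cite{CH16}. Recovering an
eigenfunction from the diagonal residue at a simple pole is the idea of
\cite{Ra01}. The splitting of eigenvalues is known for graded symmetric matrices;
see \cite{BU21}. The pair $(g,h)$ is modeled on \cite{GKM02} and \cite{CGZ07}.

We do not settle the half-plane problem for every potential: the exceptional
coupling constants in Theorem \ref{t1.2}\,$(iii)$ remain open (see Remark
\ref{r4.3}). The arguments are also specific to two dimensions.

The paper is organized as follows. Section \ref{s2} develops the required
Weyl--Titchmarsh theory on the half-plane, and Section \ref{s3} studies $A(k)$ at
low energy. Theorems \ref{t1.2} and \ref{t1.4} are proved in Section \ref{s4}, and
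Theorem \ref{t1.5} in Section \ref{s5}. Appendix \ref{sA} states the known results
that we use.

\section{Weyl--Titchmarsh Theory for Half-Plane Schr\"odinger Operators with
Matrix-Valued Potentials}\label{s2}

In this section we separate the logarithmic dependence of the Green's matrix on
the energy from its single-valued dependence. Our standing assumption is:

\begin{hypothesis}\label{h2.1}
Let $m\in\N$, $R>0$, and $B=\{x\in\R^2_+ : |x|<R\}$. Assume that
$V\in L^\infty(\R^2_+)^{m\times m}$ vanishes outside $B$.
\end{hypothesis}

We write $x=re^{i\phi}$, so that $\ol x$ is the mirror image of $x$, and set
\[
X=\{x : x_2\geq0,\ |x|>R\},\qquad \cL=L^2(B)^m,\qquad \cK=\ell^2(\N_0)^m .
\]
The projection of $\cK$ onto its $n$th component $\C^m$ is denoted by $Q_n$. The
symbol $\top$ denotes transposition with respect to the bilinear pairings, without
complex conjugation. Scalar kernels are multiplied by $I_m$, and kernels are
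identified with integral operators in $\cL$.

For $\Im k>0$,
\[
G_0(k^2;x,y)=\tfrac i4\big[H_0^{(1)}(k|x-y|)+H_0^{(1)}(k|x-\ol y|)\big].
\]
One has $\frac i4H_0^{(1)}(s)=\big(\frac i4-\frac1{2\pi}\log s\big)J_0(s)+\rho(s)$
with an even entire function $\rho$. Hence, for any fixed $t_0\in\R$,
\begin{equation}\label{2.1}
G_0=P(k)+\tau(k)S(k),\qquad \tau(k)=\tfrac i4-t_0-\tfrac1{2\pi}\log k,
\end{equation}
where
\begin{align*}
S(k;x,y)&=J_0(k|x-y|)+J_0(k|x-\ol y|),\\
P(k;x,y)&=t_0S(k;x,y)+\sum_{y'=y,\,\ol y}
\big[\rho(k|x-y'|)-\tfrac1{2\pi}J_0(k|x-y'|)\log|x-y'|\big].
\end{align*}
The operators $P(k)$ and $S(k)$ are Hilbert--Schmidt and entire in $k$. Formula
\eqref{2.1} continues $G_0$ to the Riemann surface of $\log k$.

Put $e_0=\sqrt2\,J_0(kr)$ and $e_\ell=2J_\ell(kr)\cos\ell\phi$ for $\ell\geq1$.
Define $\widetilde e_\ell$ in the same way with $H^{(1)}_\ell$ in place of
$J_\ell$. The addition theorems \cite[Ch.\ XI]{Wa44} give
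\begin{equation}\label{2.2}
S(k;x,y)=\sum_{\ell\geq0}e_\ell(x)e_\ell(y),\qquad
G_0(k^2;x,y)=\frac i4\sum_{\ell\geq0}\widetilde e_\ell(x)e_\ell(y),
\end{equation}
the latter for $|x|>|y|$. Moreover, $e_\ell=k^\ell p_\ell(k,x)$, where $p_\ell$ is
entire in $k$,
\[
|p_\ell(k,x)|\leq 2(r/2)^\ell e^{|k|r}/\ell!\,,
\]
and $p_\ell(0,x)$ is a positive multiple of $\Re(x^\ell)$. Define
$e(x)\colon\cK\to\C^m$ and $E,F\colon\cK\to\cL$ by
\[
e(x)c=(Ec)(x)=\sum_\ell e_\ell(x)c_\ell,\qquad
(Fc)(x)=\sum_\ell p_\ell(k,x)c_\ell .
\]
The operators $E$ and $F$ are Hilbert--Schmidt and entire in $k$. We have
$S=EE^\top$, and $E=FD$ for $|k|<1$, where $D=\diag(k^\ell I_m)_{\ell\geq0}$.

We call $t_0$ \emph{admissible} for $V$ if $I+P(k)V$ is invertible for some $k$.
All $t_0$ outside a discrete set are admissible. Indeed, $I+G_0V$ is invertible at
$k=i\varkappa$ for large $\varkappa>0$, and at this $k$ one applies Theorem
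\ref{tA.1} in the variable $t_0$. For admissible $t_0$, Theorem \ref{tA.1} shows
that
\[
\cT(k)=V(I+P(k)V)^{-1}=(I+VP(k))^{-1}V
\]
is meromorphic on $\C$, with principal parts of finite rank. Let $\cZ$ be the
discrete set of $k$ at which $I+P(k)V$ is not invertible.

For $x\in X$ define $P_x\colon\cL\to\C^m$ by $P_xf=\int_BP(k;x,y)f(y)\,dy$, and
set
\begin{equation}\label{2.3}
\begin{aligned}
A&=E^\top\cT E, &\qquad \gamma(x,y)&=-P_x\cT P_y^\top,\\
\psi(x)&=e(x)-P_x\cT E, &\qquad \chi(y)&=e(y)^\top-E^\top\cT P_y^\top .
\end{aligned}
\end{equation}
These are single-valued meromorphic functions of $k$, real analytic in $x,y\in X$.
The operator $A=A(k)$ is of trace class in $\cK$. For $|k|<1$,
\begin{equation}\label{2.4}
A=DTD,\qquad T=F^\top\cT F,\qquad \psi=\psi^\circ D,\qquad \chi=D\chi^\circ,
\end{equation}
where $\psi^\circ$ and $\chi^\circ$ are defined as in \eqref{2.3} with $p_\ell$ in
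place of $e_\ell$.

Finally, let $\Theta=V(I+G_0V)^{-1}$. For $\Im k>0$ this operator exists precisely
when $k^2\notin\sigma(H)$, and then $\Gamma=-G_0\Theta G_0$. In particular,
$\sigma(H)\backslash[0,\infty)$ is discrete in $\C\backslash[0,\infty)$, and
$\Gamma$ is real analytic in $x$ and $y$ off the support of $V$, up to the
boundary.

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}, let $t_0$ be admissible, and let
$k\notin\cZ\cup\{0\}$. Then $I+G_0V$ is invertible if and only if $I+\tau A$ is.
In that case, for $x,y\in X$,
\begin{align}
E^\top\Theta E&=A(I+\tau A)^{-1},\label{2.5}\\
\Gamma(k^2;x,y)&=\gamma(x,y)+\tau\,\psi(x)(I+\tau A)^{-1}\chi(y)-\tau S(k;x,y).
\label{2.6}
\end{align}
\end{lemma}

\begin{proof}
We work on a half-disk containing $B$ and the points $x,y$, extending $V$ and
$\cT$ by zero. There $(I+PV)^{-1}=I-P\cT$ and $(I+VP)^{-1}=I-\cT P$. Since
\[
I+G_0V=(I+PV)\big(I+\tau(I+PV)^{-1}EE^\top V\big),
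\]
and $I+YZ$ is invertible exactly when $I+ZY$ is, the first assertion follows.
Next, $(I+G_0V)(I-P\cT)E=E(I+\tau A)$, so that
\begin{equation}\label{2.7}
(I+G_0V)^{-1}E=(I-P\cT)E(I+\tau A)^{-1}.
\end{equation}
Multiplying by $E^\top V$ gives \eqref{2.5}. We have $G=(I+G_0V)^{-1}G_0$ and
$P-P\cT P=P(I+VP)^{-1}$. Therefore
\[
G-(P-P\cT P)=(I+G_0V)^{-1}(G_0-P)(I+VP)^{-1}
=\tau(I+G_0V)^{-1}E\,E^\top(I-\cT P).
\]
Inserting \eqref{2.7} and subtracting $G_0=P+\tau S$ yields \eqref{2.6}.
\end{proof}

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1} for $V_1$ and $V_2$, with $t_0$ admissible for both,
and let $k>0$, $k\notin\cZ_1\cup\cZ_2$. Let $c_1,c_2\in\cK$. If
$\psi_1(x)c_1=\psi_2(x)c_2$ for all $x$ in a boundary interval contained in $X$,
then $c_1=c_2$ and $A_1c_1=A_2c_2$.
\end{lemma}

\begin{proof}
The difference $\psi_1c_1-\psi_2c_2$ is a real analytic solution of
$(\Delta+k^2)u=0$ on $X$ that satisfies the Neumann condition. Its Cauchy data
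vanish on an interval, so it vanishes on $X$. By \eqref{2.1} and \eqref{2.2},
\[
\psi_j(x)c_j=\sum_{\ell\geq0}\Big[e_\ell(x)\,(c_j+\tau A_jc_j)_\ell
-\frac i4\,\widetilde e_\ell(x)\,(A_jc_j)_\ell\Big],\qquad x\in X .
\]
Compare the Fourier cosine coefficients in $\phi$, and use the linear independence
of $J_\ell$ and $H^{(1)}_\ell$.
\end{proof}

The next estimate holds for every potential. It will control the multiplicities
that belong to $V_2$.

\begin{lemma}\label{l2.4}
Assume Hypothesis \ref{h2.1} and let $t_0$ be admissible. There is $q\geq0$ with
the following property. For every $N\in\N$ and all sufficiently small $k>0$, the
product of any $mN+1$ eigenvalues of $A(k)$, counted with algebraic multiplicity,
has modulus at most $C_Nk^{mN(N-1)+2N-q}$.
\end{lemma}

\begin{proof}
The principal part of $\cT$ at $k=0$ has finite rank. Thus, near $k=0$, $T(k)$ is
the sum of a bounded operator function and one of rank at most $r_0$ and norm
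$O(k^{-r_1})$. Consequently, the product of the $j$ largest singular values of
$T(k)$ is at most $C_jk^{-q}$, where $q=r_0r_1$ does not depend on $j$. The
product of the $mN+1$ largest singular values of $D$ equals $k^{mN(N-1)/2+N}$. Now
apply Theorem \ref{tA.2}\,$(ii)$ to $A=DTD$.
\end{proof}

\section{Orthogonal Matrix Polynomials and the Spectrum of $A(k)$ at Low Energy}
\label{s3}

In this section we verify nondegeneracy for the classes mentioned in the
introduction, and we determine the behavior of $A(k)$ as $k\to0$ for nondegenerate
potentials.

The kernel $P(0;x,y)$ is a Neumann fundamental solution of $-\Delta$. For
$|x|>|y|$,
\begin{equation}\label{3.1}
P(0;x,y)=-\frac1\pi\log|x|+\text{const}
+\frac1\pi\sum_{\ell\geq1}\frac{\Re(x^{-\ell})\Re(y^\ell)}{\ell}.
\end{equation}

\begin{lemma}\label{l3.1}
Assume Hypothesis \ref{h2.1} and let $p\in\cP_n$. Then $u$ solves \eqref{1.2} if
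and only if
\begin{equation}\label{3.2}
u=p-P(0)Vu,\qquad \int_B\Re(y^\ell)V(y)u(y)\,dy=0,\quad 0\leq\ell\leq n .
\end{equation}
In this case
\begin{equation}\label{3.3}
\int_Bu^*Vu\,dx+\int_{\R^2_+}|\nabla(u-p)|^2\,dx=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.1}, \eqref{3.2} implies \eqref{1.2}. Conversely, if $u$ solves
\eqref{1.2}, then $u-p+P(0)Vu$ extends evenly to an entire harmonic function of at
most logarithmic growth. It is therefore constant, and so
$P(0)Vu=\text{const}+O(|x|^{-n-1})$. By \eqref{3.1}, the moments in \eqref{3.2}
vanish and the constant is zero.

Put $w=u-p$. The moment conditions give $\int p^*Vu=0$. Moreover, $\Delta w=Vu$,
$w=O(|x|^{-1})$, and $\nabla w=O(|x|^{-2})$. Hence
$\int u^*Vu=\int w^*\Delta w=-\int|\nabla w|^2$.
\end{proof}

A solution $u\in\cL$ of \eqref{3.2} on $B$ extends to the half-plane by the first
equation. If $u=0$ on $B$, then $p=0$. Below, $\Re V=(V+V^*)/2$ and
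$\Im V=(V-V^*)/(2i)$.

\begin{theorem}\label{t3.2}
Assume Hypothesis \ref{h2.1}.
\begin{enumerate}[$(i)$]
\item If $\Re V\geq0$ a.e., and $\Re V$ is invertible on a set of positive
measure, then $V$ is nondegenerate.
\item If $\Im V\leq0$ a.e., and $\Im V$ is invertible on a set of positive
measure, then $V$ is nondegenerate.
\item If $V=V^*$, and $V$ is invertible on a set of positive measure, then
$\kappa V$ is nondegenerate for all but countably many $\kappa\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{1.2}. In case $(i)$, the real part of \eqref{3.3} shows that
$u=p$ and that this polynomial vanishes on a set of positive measure. So $u=0$. In
case $(ii)$, the imaginary part of \eqref{3.3} shows that $u$ vanishes on a set of
positive measure. Then $u=0$ by Theorem \ref{tA.3}.

For $(iii)$, fix $n$ and consider the operator
\[
\cL\oplus\cP_n\ni(u,p)\longmapsto
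\Big(u+\kappa P(0)Vu-p,\ \Big(\int_B\Re(y^\ell)Vu\,dy\Big)_{\ell=0}^n\Big)
\in\cL\oplus\C^{m(n+1)} .
\]
After identifying $\cP_n$ with $\C^{m(n+1)}$, it is the identity plus a compact
operator that is entire in $\kappa$. For $\kappa\neq0$, its kernel consists of the
solutions of \eqref{3.2} for the potential $\kappa V$.

Let $\kappa\notin\R$. Since $\int u^*Vu$ is real, \eqref{3.3} for $\kappa V$ gives
$u=p$. Then $\kappa Vp=\Delta p=0$, and so $p=0$. Thus the operator is invertible
for $\kappa\notin\R$. By Theorem \ref{tA.1} it is invertible outside a discrete
set of $\kappa$. Take the union of these sets over $n$, and add $\kappa=0$.
\end{proof}

We denote by $T_{\leq n}$ and $T_{<n}$ the compressions of $T(0)$ to the
components $\ell\leq n$ and $\ell<n$, and we use similar notation for its other
blocks.

\begin{lemma}\label{l3.3}
Assume Hypothesis \ref{h2.1} and let $V$ be nondegenerate. For all sufficiently
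large $t_0$ the operator $I+P(0)V$ is invertible, and so is every $T_{\leq n}$,
$n\in\N_0$.
\end{lemma}

\begin{proof}
Let $P^0$ denote $P(0)$ for $t_0=0$, and note that $S(0;x,y)=2$. Suppose that
\[
u_j+P^0Vu_j+2t_j\int_BVu_j=0,\qquad \|u_j\|_{\cL}=1,\qquad t_j\to\infty .
\]
Then the vectors $2t_j\int_BVu_j$ are bounded. Since $P^0$ is compact, a
subsequence of $u_j$ converges to some $u\neq0$ with $u=p-P^0Vu$, where $p$ is
constant, and $\int_BVu=0$. This is \eqref{3.2} with $n=0$, a contradiction. So
$I+P(0)V$ is injective, hence invertible, for large $t_0$.

Now suppose $T_{\leq n}c=0$. Put $p=F(0)c\in\cP_n$ and $u=(I+P(0)V)^{-1}p$. Then
$Vu=\cT(0)p$, and \eqref{3.2} holds. Hence $u=0$, $p=0$, and $c=0$.
\end{proof}

Under the assumptions of Lemma \ref{l3.3} we may therefore define
\begin{equation}\label{3.4}
a_n=\binom{-T_{<n}^{-1}T_{<n,n}}{I_m},\qquad
b_n=\big(-T_{n,<n}T_{<n}^{-1},\ I_m\big),\qquad
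\eta_n=T_{n,n}-T_{n,<n}T_{<n}^{-1}T_{<n,n},
\end{equation}
with $a_0=b_0=I_m$ and $\eta_0=T_{0,0}$. The $m\times m$ matrices $\eta_n$ are
invertible. We regard $a_n$ and $b_n$ as maps $\C^m\to\cK$ and $\cK\to\C^m$. They
are the coefficients of the right and left monic orthogonal matrix polynomials of
degree $n$ for the form defined by $\cT(0)$.

\begin{theorem}\label{t3.4}
Assume Hypothesis \ref{h2.1}, let $V$ be nondegenerate, and let $t_0$ be as in
Lemma \ref{l3.3}. For each $n\in\N_0$ there are an open set $\cO_n$ with compact
closure in $\C\backslash\{0\}$ and a point $x^{(n)}\in(R,\infty)\times\{0\}$ with
the following properties. For small $k>0$, let $\Pi_n(k)$ be the Riesz projection
of $A(k)$ associated with
\[
\Lambda_n(k)=\sigma(A(k))\cap k^{2n}\cO_n .
\]
\begin{enumerate}[$(i)$]
\item $\Pi_n(k)\to Q_n$ in norm as $k\downarrow0$. In particular,
$\rank\Pi_n(k)=m$ for small $k>0$.
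\item The matrix $\psi(x^{(n)})\Pi_n(k)\chi(x^{(n)})$ is invertible for small
$k>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cO_n$ be a union of small disks with disjoint closures, centered at the
eigenvalues of $\eta_n$. With $s_+=\max(s,0)$, introduce
\[
C_n=\diag\big(k^{(n-\ell)_+}I_m\big)_{\ell\geq0},\qquad
D_n=\diag\big(k^{(\ell-n)_+}I_m\big)_{\ell\geq0}.
\]
Then $C_n$ is boundedly invertible for $k\neq0$, and $DC_n=k^nD_n$. By
\eqref{2.4},
\[
C_n\big(k^{2n}\mu-A\big)C_n=k^{2n}L(\mu,k),\qquad L(\mu,k)=\mu C_n^2-D_nT(k)D_n .
\]
The function $L$ is holomorphic at $k=0$. There $C_n$ and $D_n$ become the
projections onto the components $\ell\geq n$ and $\ell\leq n$, respectively. Thus
$L(\mu,0)=(\mu Q_n-T_{\leq n})\oplus\mu I$, and block inversion gives
\[
(\mu Q_n-T_{\leq n})^{-1}=-\big(T_{<n}^{-1}\oplus0\big)+a_n(\mu-\eta_n)^{-1}b_n .
\]
Hence $L(\mu,k)$ is invertible for $\mu\in\partial\cO_n$ and small $k$, and
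\[
M(k)=\frac1{2\pi i}\oint_{\partial\cO_n}L(\mu,k)^{-1}\,d\mu
\ \underset{k\to0}{\longrightarrow}\ a_nb_n
\]
in norm. Since $(k^{2n}\mu-A)^{-1}=k^{-2n}C_nL^{-1}C_n$, we have
$\Pi_n(k)=C_nM(k)C_n$. This tends to $Q_n$, which proves $(i)$.

By \eqref{2.4} again,
\begin{equation}\label{3.5}
k^{-2n}\psi(x)\Pi_n(k)\chi(x)=\psi^\circ(x)D_nM(k)D_n\chi^\circ(x)
\ \underset{k\to0}{\longrightarrow}\
\big[\psi^\circ(x)a_n\big]\big[b_n\chi^\circ(x)\big]\Big|_{k=0}.
\end{equation}
Let $x=(x_1,0)$ with $x_1\to+\infty$. By \eqref{3.1}, each of the two factors on
the right equals a positive multiple of
\[
x_1^nI_m+o(x_1^n)\ \text{ if }n\geq1,\qquad\quad
\eta_0\log x_1+O(1)\ \text{ if }n=0 .
\]
Both factors are therefore invertible for large $x_1$, and $(ii)$ follows.
\end{proof}

\section{Borg--Marchenko-type Uniqueness Results on the Half-Plane}\label{s4}

In this section we prove Theorems \ref{t1.2} and \ref{t1.4}. Choose $R$ so that
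Hypothesis \ref{h2.1} holds for $V_1$ and $V_2$. Choose $t_0$ admissible for $V_2$
and so large that Lemma \ref{l3.3} applies to $V_1$. Put
$\cZ=\cZ_1\cup\cZ_2\cup\{0\}$.

The common resolvent set is connected, and $g_j$, $h_j$ are analytic in $z$ and
real analytic in $x$. After the reflection $x_1\mapsto-x_1$ if necessary, we may
therefore assume that $\cS$ is the whole common resolvent set and that
$\Sigma=(R,\infty)\times\{0\}$. A prime denotes the derivative along $\Sigma$.

\begin{lemma}\label{l4.1}
Suppose $g_1=g_2$ and $h_1=h_2$ on $\cS\times\Sigma$. Then for
$k\in\C\backslash\cZ$, $x\in\Sigma$, and
$\lambda\notin\sigma(A_1(k))\cup\sigma(A_2(k))$,
\begin{equation}\label{4.1}
\begin{aligned}
\psi_1(x)(\lambda-A_1)^{-1}\chi_1(x)&=\psi_2(x)(\lambda-A_2)^{-1}\chi_2(x),\\
\psi_1(x)(\lambda-A_1)^{-1}\chi_1'(x)&=\psi_2(x)(\lambda-A_2)^{-1}\chi_2'(x).
\end{aligned}
\end{equation}
\end{lemma}

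\begin{proof}
Fix $x$, treat $t\in\C$ as an independent variable, and put
\begin{align*}
\Phi_j(k,t)&=\gamma_j(x,x)+t\,\psi_j(x)(I+tA_j)^{-1}\chi_j(x),\\
\Psi(k,t)&=\det(I+tA_1)\det(I+tA_2)\big[\Phi_1(k,t)-\Phi_2(k,t)\big].
\end{align*}
By Theorem \ref{tA.2}\,$(i)$, $\Psi$ is holomorphic on
$(\C\backslash\cZ)\times\C$, and for fixed $k$ it is $O(e^{\varepsilon|t|})$ for
every $\varepsilon>0$. The function
\[
w\longmapsto\Psi\Big(e^w,\ \frac i4-t_0-\frac w{2\pi}\Big)
\]
is holomorphic on $\{w\in\C : e^w\notin\cZ\}$, which is connected. By \eqref{2.6}
and $g_1=g_2$, it vanishes on an open subset of the strip $0<\Im w<\pi$. Hence it
vanishes identically.

Replacing $w$ by $w+2\pi in$ leaves $k=e^w$ unchanged. Thus, for each
$k\notin\cZ$, the entire function $\Psi(k,\cdot)$ vanishes on $\tau(k)+i\Z$. By
Jensen's formula, a nonzero entire function of minimal exponential type has only
$o(r)$ zeros in the disk of radius $r$. So every entry of $\Psi(k,\cdot)$ is zero,
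and $\Phi_1=\Phi_2$.

Setting $t=0$ gives $\gamma_1(x,x)=\gamma_2(x,x)$. Setting $t=-1/\lambda$ then
gives the first identity in \eqref{4.1}. The second follows in the same way from
$h_1=h_2$, after differentiating \eqref{2.6} in $y_1$.
\end{proof}

\begin{lemma}\label{l4.2}
If $A_1(k)=A_2(k)$ for all $k\notin\cZ$, then $V_1=V_2$ a.e.
\end{lemma}

\begin{proof}
Let $k\to+\infty$ with $k\notin\cZ$. Since $|H^{(1)}_0(s)|\leq Cs^{-1/2}$ for
$s>0$, the Hilbert--Schmidt norm of $G_0$ in $\cL$ is $O(k^{-1/2})$. Hence
$\Theta_j=V_j+O(k^{-1/2})$ in norm. By \eqref{2.5},
$E^\top(\Theta_1-\Theta_2)E=0$.

For a unit vector $\theta$, the function
$u_\theta(x)=e^{ik\theta\cdot x}+e^{ik\theta\cdot\ol x}$ lies in the closed span
of the $e_\ell$ in $L^2(B)$, by the Jacobi--Anger expansion. Let $f$ be the even
extension of $V_1-V_2$ to $\R^2$, and let $\widehat f(\xi)=\int fe^{i\xi\cdot x}dx$.
Then, uniformly in the unit vectors $\omega$ and $\theta$,
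\[
\widehat f\big(k(\omega+\theta)\big)+\widehat f\big(k(\ol\omega+\theta)\big)
=\int_Bu_\omega u_\theta\,(V_1-V_2)\,dx=O(k^{-1/2}).
\]
Fix $\xi$ with $\xi_1\neq0$ and a unit vector $\nu\perp\xi$, and take
\[
\omega=\frac{\xi}{2k}+\Big(1-\frac{|\xi|^2}{4k^2}\Big)^{1/2}\nu,\qquad
\theta=\frac{\xi}{2k}-\Big(1-\frac{|\xi|^2}{4k^2}\Big)^{1/2}\nu .
\]
Then $k(\omega+\theta)=\xi$, while $\ol\omega+\theta\to\ol\nu-\nu\neq0$. The
Riemann--Lebesgue lemma gives $\widehat f(\xi)=0$. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Let $\Lambda_n(k)$, $\Pi_{1,n}(k)$, and $x^{(n)}$ be given by Theorem \ref{t3.4}
for $V_1$. Let $\Pi_{2,n}(k)$ be the sum of the Riesz projections of $A_2(k)$ at
the points of $\Lambda_n(k)$; a point outside $\sigma(A_2(k))$ contributes zero.
Summing the residues of \eqref{4.1} over $\Lambda_n(k)$ gives, for small $k>0$,
\begin{equation}\label{4.2}
\psi_1\Pi_{1,n}\chi_1=\psi_2\Pi_{2,n}\chi_2,\qquad
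\psi_1\Pi_{1,n}\chi_1'=\psi_2\Pi_{2,n}\chi_2'\quad\text{on }\Sigma .
\end{equation}

\emph{Step 1: For each $n$, $\rank\Pi_{2,n}(k)=m$ for small $k>0$.}
By \eqref{4.2} and Theorem \ref{t3.4}\,$(ii)$, the rank is at least $m$. Let $q$
be the constant of Lemma \ref{l2.4} for $V_2$, and fix $N>n+q/2$. For small $k$
the sets $\Lambda_0(k),\dots,\Lambda_{N-1}(k)$ are disjoint. Each $\Lambda_\ell(k)$
contains at least $m$ eigenvalues of $A_2(k)$, counted with algebraic
multiplicity, and these have modulus at least a positive constant times
$k^{2\ell}$.

If $\rank\Pi_{2,n}(k)>m$, we can pick $m$ eigenvalues from each of these sets and
one more from $\Lambda_n(k)$. Lemma \ref{l2.4} then gives
\[
k^{mN(N-1)+2n}\leq C\,k^{mN(N-1)+2N-q},
\]
with $C$ independent of $k$. Since $2n<2N-q$, this is impossible for small $k$.

\emph{Step 2: For each $n$, $(A_1-A_2)\Pi_{1,n}(k)=0$ for small $k>0$.}
By Step 1, we can factor $\Pi_{j,n}=Y_jZ_j$ with $Y_j\colon\C^m\to\cK$ and
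$Z_j\colon\cK\to\C^m$. Define the $m\times m$ matrix functions $U_j=\psi_jY_j$ and
$W_j=Z_j\chi_j$ on $\Sigma$. Then \eqref{4.2} reads
\[
U_1W_1=U_2W_2,\qquad U_1W_1'=U_2W_2' .
\]
On an interval around $x^{(n)}$, the product $U_1W_1$ is invertible, and hence so
are all four factors. There $W_1^{-1}W_1'=W_2^{-1}W_2'$, so $W_2W_1^{-1}$ is a
constant matrix $J$. It follows that $U_1=U_2J$, that is,
$\psi_1Y_1=\psi_2Y_2J$ on this interval. Lemma \ref{l2.3}, applied to each column,
gives
\[
Y_1=Y_2J,\qquad A_1Y_1=A_2Y_2J=A_2Y_1 .
\]

\emph{Step 3: Conclusion.}
The function $A_1-A_2$ is meromorphic in $k$. If it is not identically zero, then
$A_1-A_2=k^s(N_0+O(k))$ as $k\to0$, for some $s\in\Z$ and some bounded operator
$N_0\neq0$. Divide the identity of Step 2 by $k^s$ and let $k\downarrow0$. By
Theorem \ref{t3.4}\,$(i)$, this gives $N_0Q_n=0$ for every $n$, so $N_0=0$, a
contradiction. Thus $A_1=A_2$, and Lemma \ref{l4.2} completes the proof.
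\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
For $m=1$ one has $\Gamma(z;x,y)=\Gamma(z;y,x)$, and so
$h=\frac12\partial_{x_1}g$. Thus $g_1=g_2$ on $\cS\times\Sigma$ implies $h_1=h_2$
there. By Theorem \ref{t3.2}, each of the conditions $(i)$--$(iii)$ makes $V_1$
nondegenerate. Apply Theorem \ref{t1.4}.
\end{proof}

\begin{remark}\label{r4.3}
$(i)$ Degenerate potentials exist. For instance, let $V=-\kappa$ on $B$, where
$\kappa>0$ and $J_1(\kappa^{1/2}R)=0$. The function equal to $J_0(\kappa^{1/2}r)$
on $B$, continued by a constant, solves \eqref{1.2} with $n=0$. We do not know
whether uniqueness can fail for a degenerate potential.

$(ii)$ The exceptions disappear in the presence of an absorber. If $W\geq0$,
$W\not\equiv0$, is bounded and compactly supported, however small, then the
function $g$ associated with $V-iW$ determines \emph{every} real-valued, bounded,
compactly supported $V$. This is Theorem \ref{t1.2}\,$(ii)$.
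\end{remark}

\section{A Borg--Marchenko-type Uniqueness Result at a Single Energy}\label{s5}

In this section we prove Theorem \ref{t1.5} and keep its notation. Choose
coordinates in which $x_0=0$ and the inner normal at $x_0$ is $(0,1)$. Let $U$ be
a neighborhood of $0$ such that $V_1=V_2=:V$ is smooth on $U\cap\ol\Omega$. Let
$U'\Subset U$ be a small disk centered at $0$, and put $\Omega'=U'\cap\Omega$.

The Dirichlet Green's functions $G_j$ at $z_0$ are symmetric, and the resolvent
identity gives
\[
K(x,y)=G_1(x,y)-G_2(x,y)=\int_{\Omega\backslash U}
G_1(x,w)\big(V_2(w)-V_1(w)\big)G_2(y,w)\,dw .
\]
By elliptic regularity up to the boundary, $x\mapsto G_j(x,\cdot)$ is a smooth map
from $\ol{\Omega'}$ into $L^2(\Omega\backslash U)$. Hence $K$ is smooth and
symmetric on $\ol{\Omega'}\times\ol{\Omega'}$. It solves $(-\Delta+V-z_0)K=0$ in
each variable, and it vanishes when $x$ or $y$ lies on $\partial\Omega$.

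\begin{lemma}\label{l5.1}
Suppose $K$ vanishes at $(0,0)$ to the finite order $N$ exactly. Then
$\lim_{r\downarrow0}r^{-N}K(re^{i\phi},re^{i\phi})$ exists for every
$\phi\in(0,\pi)$, and it is nonzero for all but finitely many $\phi$.
\end{lemma}

\begin{proof}
Let $K_N\neq0$ be the homogeneous Taylor polynomial of $K$ of degree $N$ at
$(0,0)$. The lowest-order terms of the two differential equations give
$\Delta_xK_N=\Delta_yK_N=0$. Near $0$ the boundary is a graph $x_2=O(x_1^2)$, so
rescaling the boundary conditions shows that $K_N=0$ when $x_2=0$ or $y_2=0$. A
homogeneous harmonic polynomial of degree $\ell$ that vanishes on the real axis is
a multiple of $\Im(x^\ell)$. Therefore
\[
K_N(x,y)=\sum_{\ell=1}^{N-1}c_\ell\,\Im(x^\ell)\,\Im(y^{N-\ell}),
\qquad c_\ell=c_{N-\ell},
\]
where the last relation comes from the symmetry of $K$. The limit in question is
\[
\sum_{\ell=1}^{N-1}c_\ell\sin(\ell\phi)\sin((N-\ell)\phi)
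=\frac12\sum_{\ell=1}^{N-1}c_\ell\big[\cos((N-2\ell)\phi)-\cos(N\phi)\big].
\]
For $1\leq\ell\leq N/2$ the frequencies $N-2\ell$ are distinct and less than $N$.
The coefficient of $\cos((N-2\ell)\phi)$ is $c_\ell$ if $\ell<N/2$, and $c_\ell/2$
if $\ell=N/2$. So this trigonometric polynomial is not identically zero.
\end{proof}

\begin{lemma}\label{l5.2}
Let $u\in C^\infty(\ol{\Omega'})$ solve $(-\Delta+V-z_0)u=0$, vanish on
$U'\cap\partial\Omega$, and vanish to infinite order at $0$. Then $u=0$ in
$\Omega'$.
\end{lemma}

\begin{proof}
Map a one-sided neighborhood of $0$ conformally onto a half-disk, sending $0$ to
the center and the boundary arc to the diameter. The map is a diffeomorphism up to
the arc, since $\partial\Omega$ is smooth. The odd reflection $v$ of the
transplanted function lies in $H^2_{\rm loc}$, satisfies $|\Delta v|\leq C|v|$
near the center, and vanishes there to infinite order. By Theorem \ref{tA.3}, $v$
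vanishes near the center. A second application gives $u=0$ on the connected set
$\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
By \eqref{1.3} and Lemma \ref{l5.1}, all derivatives of $K$ vanish at $(0,0)$. For
each multi-index $\beta$, Lemma \ref{l5.2} applies to
$x\mapsto\partial_y^\beta K(x,0)$, so this function vanishes on $\Omega'$. Thus,
for each $x\in\Omega'$, the function $K(x,\cdot)$ vanishes to infinite order at
$0$. Lemma \ref{l5.2} now gives $K=0$ on $\Omega'\times\Omega'$.

Let $\Xi\Subset U'\cap\partial\Omega$ be an open arc, and let
$f\in H^{1/2}(\partial\Omega)$ be supported in $\ol\Xi$. Let $u_j$ solve
$(-\Delta+V_j-z_0)u_j=0$ in $\Omega$ with boundary values $f$. By the Poisson
formula,
\[
u_1(x)-u_2(x)=-\int_{\partial\Omega}\partial_{\nu_y}K(x,y)f(y)\,ds(y)=0,
\qquad x\in\Omega' .
\]
Hence $\partial_\nu u_1=\partial_\nu u_2$ on $\Xi$. Theorem \ref{tA.4}, applied to
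$q_j=z_0-V_j$, yields $V_1=V_2$.
\end{proof}

\appendix
\section{Basic Facts on Compact Operators and Elliptic Equations}\label{sA}

Here we state the known results used above. The first is the analytic Fredholm
theorem; see \cite[App.\ C]{DZ19}.

\begin{theorem}\label{tA.1}
Let $Y(\zeta)$ be a holomorphic family of compact operators on a connected open
subset of $\C$, and let $I+Y(\zeta)$ be invertible at one point. Then it is
invertible outside a discrete set, and its inverse is meromorphic with Laurent
coefficients of finite rank in each principal part.
\end{theorem}

The next theorem collects results from \cite[Chs.\ II, IV, V]{GK69}. We write
$s_1(A)\geq s_2(A)\geq\cdots$ for the singular values of $A$.

\begin{theorem}\label{tA.2}
$(i)$ If $A$ is of trace class, then $\det(I+tA)$ and $\det(I+tA)(I+tA)^{-1}$ are
entire in $t$ and depend holomorphically on $A$. Both are bounded in norm by
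$\prod_j(1+|t|s_j(A))$, which is $O(e^{\varepsilon|t|})$ for every
$\varepsilon>0$.

$(ii)$ If $A$ is compact, then the product of any $n$ of its eigenvalues, counted
with algebraic multiplicity, has modulus at most $\prod_{j\leq n}s_j(A)$. For
compact $A$ and $B$,
$\prod_{j\leq n}s_j(AB)\leq\prod_{j\leq n}s_j(A)s_j(B)$.
\end{theorem}

\begin{theorem}\label{tA.3}
Let $u\in H^2_{\rm loc}$ be a $\C^m$-valued function on a connected open subset of
$\R^2$ such that $|\Delta u|\leq C|u|$. If $u$ vanishes to infinite order at a
point, or vanishes on a set of positive measure, then $u=0$.
\end{theorem}

The first case is strong unique continuation \cite{Ar57}. The second reduces to
the first as in \cite{FG92}. At a density point of the zero set, the Poincar\'e and
Caccioppoli inequalities give $\|u\|_{L^2(B_r)}=o(1)\|u\|_{L^2(B_{2r})}$ as
$r\to0$, and this forces a zero of infinite order.

\begin{theorem}[\cite{IUY10}]\label{tA.4}
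Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary, let
$\Xi\subset\partial\Omega$ be open and nonempty, and let
$q_1,q_2\in C^{2+\alpha}(\ol\Omega)$, $\alpha>0$, be complex-valued. If the sets
\[
\big\{(u|_\Xi,\partial_\nu u|_\Xi) : u\in H^1(\Omega),\ (\Delta+q_j)u=0,\
u|_{\partial\Omega\backslash\Xi}=0\big\},\qquad j=1,2,
\]
coincide, then $q_1=q_2$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Ar57} N.\ Aronszajn, \emph{A unique continuation theorem for solutions of
elliptic partial differential equations or inequalities of second order}, J.\
Math.\ Pures Appl.\ (9) {\bf 36}, 235--249 (1957).

\bibitem{BU21} S.\ Barthelm\'e and K.\ Usevich, \emph{Spectral properties of
kernel matrices in the flat limit}, SIAM J.\ Matrix Anal.\ Appl.\ {\bf 42}, 17--57
(2021).

\bibitem{Be58} Yu.\ M.\ Berezanskii, \emph{The uniqueness theorem in the inverse
problem of spectral analysis for the Schr\"odinger equation}, Trudy Moskov.\ Mat.\
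Obshch.\ {\bf 7} (1958); Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 35}, 167--235
(1964).

\bibitem{Bo52} G.\ Borg, \emph{Uniqueness theorems in the spectral theory of
$y''+(\lambda-q(x))y=0$}, Proc.\ 11th Scandinavian Congress of Mathematicians,
Oslo, 1952, pp.\ 276--287.

\bibitem{CH16} T.\ J.\ Christiansen and P.\ D.\ Hislop, \emph{Some remarks on
resonances in even-dimensional Euclidean scattering}, Trans.\ Amer.\ Math.\ Soc.\
{\bf 368}, 1361--1385 (2016).

\bibitem{CGZ07} S.\ Clark, F.\ Gesztesy, and M.\ Zinchenko,
\emph{Weyl--Titchmarsh theory and Borg--Marchenko-type uniqueness results for CMV
operators with matrix-valued Verblunsky coefficients}, Oper.\ Matrices {\bf 1},
535--592 (2007).

\bibitem{FG92} D.\ G.\ de Figueiredo and J.-P.\ Gossez, \emph{Strict monotonicity
of eigenvalues and unique continuation}, Comm.\ Partial Differential Equations
{\bf 17}, 339--346 (1992).

\bibitem{DZ19} S.\ Dyatlov and M.\ Zworski, \emph{Mathematical Theory of
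Scattering Resonances}, Amer.\ Math.\ Soc., Providence, RI, 2019.

\bibitem{ER91} G.\ Eskin and J.\ Ralston, \emph{Inverse backscattering in two
dimensions}, Comm.\ Math.\ Phys.\ {\bf 138}, 451--486 (1991).

\bibitem{GKM02} F.\ Gesztesy, A.\ Kiselev, and K.\ A.\ Makarov, \emph{Uniqueness
results for matrix-valued Schr\"odinger, Jacobi, and Dirac-type operators}, Math.\
Nachr.\ {\bf 239--240}, 103--145 (2002).

\bibitem{GS00} F.\ Gesztesy and B.\ Simon, \emph{On local Borg--Marchenko
uniqueness results}, Comm.\ Math.\ Phys.\ {\bf 211}, 273--287 (2000).

\bibitem{GK69} I.\ C.\ Gohberg and M.\ G.\ Krein, \emph{Introduction to the Theory
of Linear Nonselfadjoint Operators}, Amer.\ Math.\ Soc., Providence, RI, 1969.

\bibitem{HZZZ26} G.\ Hu, Y.\ Zhang, T.\ Zheng, and J.\ Zou, \emph{A
Paley--Wiener-type theorem with applications to inverse medium scattering for the
Schr\"odinger equation}, arXiv:2610.39142.

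\bibitem{IUY10} O.\ Yu.\ Imanuvilov, G.\ Uhlmann, and M.\ Yamamoto, \emph{The
Calder\'on problem with partial data in two dimensions}, J.\ Amer.\ Math.\ Soc.\
{\bf 23}, 655--691 (2010).

\bibitem{LCU98} M.\ Lassas, M.\ Cheney, and G.\ Uhlmann, \emph{Uniqueness for a
wave propagation inverse problem in a half-space}, Inverse Problems {\bf 14},
679--684 (1998).

\bibitem{Li26} X.\ Liu, \emph{The interior inverse scattering problem from
backscattering data: spectral comparison and uniqueness results},
arXiv:2610.08011.

\bibitem{Ma50} V.\ A.\ Marchenko, \emph{Certain problems in the theory of
second-order differential operators}, Dokl.\ Akad.\ Nauk SSSR {\bf 72}, 457--460
(1950).

\bibitem{NSU88} A.\ Nachman, J.\ Sylvester, and G.\ Uhlmann, \emph{An
$n$-dimensional Borg--Levinson theorem}, Comm.\ Math.\ Phys.\ {\bf 115}, 595--605
(1988).

\bibitem{RU14} Rakesh and G.\ Uhlmann, \emph{Uniqueness for the inverse
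backscattering problem for angularly controlled potentials}, Inverse Problems
{\bf 30}, 065005 (2014).

\bibitem{RU15} Rakesh and G.\ Uhlmann, \emph{The point source inverse
back-scattering problem}, Contemp.\ Math.\ {\bf 644}, 279--289 (2015).

\bibitem{Ra01} A.\ G.\ Ramm, \emph{A non-overdetermined inverse problem of finding
the potential from the spectral function}, arXiv:math-ph/0011035.

\bibitem{Si99} B.\ Simon, \emph{A new approach to inverse spectral theory, I.
Fundamental formalism}, Ann.\ of Math.\ {\bf 150}, 1029--1057 (1999).

\bibitem{St90} P.\ Stefanov, \emph{A uniqueness result for the inverse
back-scattering problem}, Inverse Problems {\bf 6}, 1055--1064 (1990).

\bibitem{St92} P.\ Stefanov, \emph{Generic uniqueness for two inverse problems in
potential scattering}, Comm.\ Partial Differential Equations {\bf 17}, 55--68
(1992).

\bibitem{Wa44} G.\ N.\ Watson, \emph{A Treatise on the Theory of Bessel
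Functions}, 2nd ed., Cambridge Univ.\ Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
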